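\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Sign vectors and the volume ratio\\ of projective tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prochno recently determined, up to a logarithmic factor, the norm of the identity from $\ell_2^{n^3}$ into $\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n$ for $1\le p\le q\le2\le r\le\infty$. We give a short elementary proof of both the upper and the lower estimate, with explicit constants and a smaller power of the logarithm. The lower estimate comes from one union bound over vectors with entries in $\{-1,0,1\}$, H\"older's inequality and summation by parts. It needs no chaining, no theorem on random tensors and no interpolation theorem. By a separate short argument we remove the logarithm. This confirms Prochno's conjecture and gives the exact order of the volume ratio of these spaces.
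\end{abstract}

\section{Introduction \& Main Results}

The volume ratio of a $d$-dimensional normed space $X$ is
\[
\operatorname{vr}(X):=\bigl(\operatorname{vol}_d(B_X)/\operatorname{vol}_d(\mathcal E_X)\bigr)^{1/d},
\]
where $B_X$ is the unit ball and $\mathcal E_X$ its John ellipsoid. This parameter grew out of Szarek's proof \cite{Sz} of Kashin's theorem on nearly Euclidean decompositions. Szarek and Tomczak-Jaegermann \cite{STJ} estimated it for certain two-fold projective tensor products. Giladi, Prochno, Sch\"utt, Tomczak-Jaegermann and Werner \cite{GPSTW} then considered the real spaces
\[
X_{p,q,r}^n:=\ell_p^n\otimes_\pi\ell_q^n\otimes_\pi\ell_r^n
\]
and reduced the computation of their volume ratio to that of
\[
N_{p,q,r}^n:=\bigl\|\operatorname{id}:\ell_2^{n^3}\longrightarrow X_{p,q,r}^n\bigr\|.
\]
Their bounds left a gap in the range $1\le p\le q\le2\le r\le\infty$, which Prochno \cite{P} closed up to a logarithmic factor.

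\subsection{Main Results \& Previous Work}

Our main purpose is to prove the two main theorems of \cite{P} by elementary means. We obtain them in the following slightly stronger form.

\begin{thmalpha}\label{thm:A}
Let $1\le p\le q\le2\le r\le\infty$ and $n\in\mathbb N$. Then
\[
N_{p,q,r}^n\ge n^{\min\{1,\,1/p+1/q+1/r-1\}}.
\]
If $1/p+1/q+1/r\ge2$, then $N_{p,q,r}^n=n$.
\end{thmalpha}

\begin{thmalpha}\label{thm:B}
Let $1\le p\le q\le2\le r\le\infty$ and $n\in\mathbb N$. Then
\[
\frac{n^{\min\{1/q+1/r,\,1\}}}{4\,(\log(en))^{3(1-1/q)}}
\le N_{p,q,r}^n\le n^{\min\{1/q+1/r,\,1\}}.
\]
\end{thmalpha}

In \cite{P} the constants in Theorem~\ref{thm:B} are unspecified, the logarithm has exponent $4(1-1/q)$, and the upper bound is quoted from \cite[Lemma~5.5]{GPSTW}. For the lower bound, Prochno puts random signs on the cyclic convolution tensor. He bounds its Hilbertian injective norm by a theorem of Boedihardjo \cite{B} and then interpolates between three endpoint estimates. The difficulty lies in Boedihardjo's theorem, whose proof combines the Slepian--Fernique inequality, generic chaining and Maurey's empirical method.

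Two other results could take the place of that theorem. Galicer, Muro and Sevilla-Peris \cite[Theorem~2.5]{GMS} treat randomly signed polynomials supported on partial Steiner systems, using an entropy integral and Sch\"utt's estimates for entropy numbers. The exponent $3(1-1/q)$ already appears in their work. Dai and Wang \cite{DW} obtain the sharp form of Boedihardjo's Gaussian estimate by a finer chaining argument.

We keep Prochno's tensor, but view it as a bilinear map and test it only on vectors with entries in $\{-1,0,1\}$. For these vectors a plain union bound suffices, and H\"older's inequality does the work of interpolation. Summation by parts then gives the estimate for all vectors. This last step is the classical comparison of the $\ell_q$-norm with the Lorentz $\ell_{q,1}$-norm; see \cite{BL,Lev} for reductions of this kind for matrices.

Changing the support of the tensor removes the logarithm, as conjectured in \cite[Conjecture~4.5]{P}.

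\begin{thmalpha}\label{thm:C}
Let $1\le p\le q\le2\le r\le\infty$ and $n\in\mathbb N$. Then
\[
N_{p,q,r}^n\ge\frac1{40000}\,n^{\min\{1/q+1/r,\,1\}}.
\]
\end{thmalpha}

The proof rests on a dimension-free bound for a sparse random tensor (Proposition~\ref{prop:hilbert}). Lucca and Pesenti \cite{LP} proved such bounds at density $n^{-1-\eta}$, $\eta>0$. The density $1/n$ needed here is covered by the concentration and regularization results of Zhou and Zhu \cite{ZZ} and by the fibre comparison of Lin and Lu \cite{LL}. Proposition~\ref{prop:hilbert} is close to these results and we claim no priority for its statement. We give a direct proof that uses none of them.

We write $\lesssim$ and $\asymp$ for estimates up to constants that depend only on the subscripts, if any. By \cite[(2.3) and Theorem~B]{GPSTW}, the space $X=X_{p,q,r}^n$ satisfies, in our range of parameters,
\[
\operatorname{vr}(X)\asymp n^{3/2}\operatorname{vol}_{n^3}(B_X)^{1/n^3}N_{p,q,r}^n
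\qquad\text{and}\qquad
\operatorname{vol}_{n^3}(B_X)^{1/n^3}\asymp_{p,q,r}n^{-2-1/r}.
\]
The lower volume estimate has an absolute constant, since $B_X$ contains the cube $n^{-2-1/r}[-1,1]^{n^3}$. Thus Theorems~\ref{thm:A} and~\ref{thm:B} recover the volume ratio estimates of \cite[Corollary~1.1]{P}, and Theorem~\ref{thm:C} sharpens them as follows.

\begin{cor}
For $1\le p\le q\le2\le r\le\infty$,
\[
n^{\min\{1/q-1/2,\,1/2-1/r\}}\lesssim\operatorname{vr}(X_{p,q,r}^n)\lesssim_{p,q,r}n^{\min\{1/q-1/2,\,1/2-1/r\}}.
\]
\end{cor}

Section~\ref{sec:background} sets up the duality and proves the upper bound. Section~\ref{sec:cyclic} completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:latin} is needed only for Theorem~\ref{thm:C}.

\section{Some background on duality and the upper bound}\label{sec:background}

From now on we fix $n$ and $1\le p\le q\le2\le r\le\infty$, and put $N:=N_{p,q,r}^n$. Coordinates are indexed by $\Z_n=\Z/n\Z$, and $r^*$ is the exponent conjugate to $r$. A tensor $A=(a_{ijk})$, with Euclidean norm $\|A\|_2$, defines a bilinear map and a trilinear form by
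\[
\Phi_A(x,y):=\Bigl(\sum_{i,j}a_{ijk}x_iy_j\Bigr)_{k\in\Z_n},
\qquad
T_A(x,y,z):=\langle\Phi_A(x,y),z\rangle.
\]
The unit ball of $X_{p,q,r}^n$ is the convex hull of the tensors $x\otimes y\otimes z$ with $\|x\|_p,\|y\|_q,\|z\|_r\le1$. Hence the norm of $A$ in the dual space is
\[
\|T_A\|:=\max_{\|x\|_p,\|y\|_q,\|z\|_r\le1}T_A(x,y,z)=\max_{\|x\|_p,\|y\|_q\le1}\|\Phi_A(x,y)\|_{r^*}.
\]
Passing to the adjoint of the identity, we see that $N$ is the least constant such that $\|A\|_2\le N\|T_A\|$ for all $A$. All our lower bounds use this in the following form.

\begin{lemma}\label{lem:test}
Let $1\le s\le\infty$ and suppose that $\|\Phi_A(x,y)\|_s\le M\|x\|_p\|y\|_q$ for all $x,y\in\R^n$. Then
\[
MN\ge\frac{\|A\|_2}{n}\;n^{\min\{1/s+1/r,\,1\}}.
\]
\end{lemma}

\begin{proof}
On $\R^n$ we have $\|\cdot\|_{r^*}\le n^{\max\{1/r^*-1/s,\,0\}}\|\cdot\|_s$, so $\|T_A\|\le Mn^{1-\min\{1/s+1/r,\,1\}}$.
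\end{proof}

The upper bound follows from a standard averaging over signs.

\begin{proposition}\label{prop:upper}
We have $N\le n^{\min\{1/q+1/r,\,1\}}$.
\end{proposition}

\begin{proof}
Let $\|T_A\|=1$. Since $r^*\le2$,
\[
\|A\|_2^2=\sum_{i,j}\|\Phi_A(e_i,e_j)\|_2^2\le\sum_{i,j}\|\Phi_A(e_i,e_j)\|_{r^*}^2\le n^2.
\]
Since $q\le2$, we also have, for every $i$ and every $\delta\in\{-1,1\}^n$,
\[
\Bigl(\sum_j\Bigl(\sum_ka_{ijk}\delta_k\Bigr)^2\Bigr)^{1/2}
=\max_{\|y\|_2\le1}T_A(e_i,y,\delta)\le n^{1/q-1/2}\,n^{1/r}.
\]
Squaring, averaging over $\delta$ and summing over $i$ gives $\|A\|_2^2\le n^{2/q+2/r}$.
\end{proof}

\section{Lower Bounds for the Identity Operator via Sign Vectors}\label{sec:cyclic}

For signs $\varepsilon=(\varepsilon_{ij})_{i,j\in\Z_n}$, define the signed convolution
\[
(x*_\varepsilon y)_k:=\sum_{i+j=k}\varepsilon_{ij}x_iy_j,\qquad k\in\Z_n.
\]
This is the map $\Phi_A$ for $A=\sum_{i,j}\varepsilon_{ij}\,e_i\otimes e_j\otimes e_{i+j}$, which is the tensor of \cite{P} up to relabelling. Note that $\|A\|_2=n$.

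\begin{proof}[Proof of Theorem~\ref{thm:A}]
As in \cite{P}, take all signs equal to $1$. Young's inequality states that $\|x*y\|_s\le\|x\|_p\|y\|_q$ for $1/s=1/p+1/q-1\in[0,1]$. Lemma~\ref{lem:test} with $M=1$ gives the first assertion, and Proposition~\ref{prop:upper} then gives the second.
\end{proof}

Put $L:=\log(en)$. A \emph{sign vector} is a non-zero $u\in\{-1,0,1\}^n$, and $|u|$ denotes the size of its support.

\begin{lemma}\label{lem:signs}
There is a choice of $\varepsilon$ such that $\|u*_\varepsilon v\|_2^2\le16L\,|u|\,|v|$ for all sign vectors $u,v$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly at random. Fix $u,v$, and let $a$ be the smaller and $b$ the larger of $|u|,|v|$. The coordinates $S_k$ of $u*_\varepsilon v$ involve disjoint sets of the $\varepsilon_{ij}$, so they are independent. Each $S_k$ is a sum of $m_k$ independent signs, where $\sum_km_k=ab$. Moreover $m_k\le a$, because in $i+j=k$ either summand determines the other.

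Let $g$ be a standard Gaussian variable. The usual linearization $e^{t^2/2}=\E e^{tg}$, the bound $\cosh t\le e^{t^2/2}$ and Jensen's inequality give
\[
\E e^{S_k^2/(4a)}=\E\cosh^{m_k}\Bigl(\frac g{\sqrt{2a}}\Bigr)
\le\E e^{m_kg^2/(4a)}\le\bigl(\E e^{g^2/4}\bigr)^{m_k/a}=2^{m_k/(2a)}.
\]
Multiplying over $k$ and applying Markov's inequality, we get
\[
\mathbb P\bigl(\|u*_\varepsilon v\|_2^2>16Lab\bigr)\le2^{b/2}e^{-4Lb}=2^{b/2}(en)^{-4b}.
\]
A sign vector with support of size at most $b$ is a sum of $b$ terms from $\{0\}\cup\{\pm e_i:i\in\Z_n\}$. So at most $(3n)^{2b}$ pairs $(u,v)$ have a given value of $b$. The probability that some pair violates the assertion is therefore at most
\[
\sum_{b\ge1}\Bigl(\frac{9\sqrt2}{e^4n^2}\Bigr)^b\le\sum_{b\ge1}4^{-b}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, fix $\varepsilon$ as in Lemma~\ref{lem:signs}. For sign vectors $u,v$, the triangle inequality gives $\|u*_\varepsilon v\|_1\le|u|\,|v|$. Since $|u|=\|u\|_q^q$, H\"older's inequality yields
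\begin{equation}\label{eq:flat}
\|u*_\varepsilon v\|_q^q\le\|u*_\varepsilon v\|_1^{2-q}\,\|u*_\varepsilon v\|_2^{2(q-1)}
\le(16L)^{q-1}\|u\|_q^q\,\|v\|_q^q.
\end{equation}

Now let $x\in\R^n$. Order its coordinates by decreasing modulus, call the moduli $x_1^*\ge\dots\ge x_n^*$, and put $x_{n+1}^*:=0$. Let $u_a$ carry the signs of $x$ on the first $a$ coordinates in this order (with $\operatorname{sign}0:=1$) and vanish elsewhere. Then $x=\sum_{a=1}^n\lambda_au_a$ with $\lambda_a:=x_a^*-x_{a+1}^*\ge0$. Summation by parts gives
\[
\sum_{a=1}^n\lambda_a\|u_a\|_q=\sum_{a=1}^nx_a^*\bigl(a^{1/q}-(a-1)^{1/q}\bigr)
\le\sum_{a=1}^nx_a^*\,a^{1/q-1}\le L^{1-1/q}\|x\|_q.
\]
Here we used $(1-1/a)^{1/q}\ge1-1/a$, and then H\"older's inequality together with $\sum_{a\le n}1/a\le L$.

Decompose $y\in\R^n$ in the same way, expand $x*_\varepsilon y$ by bilinearity, and apply \eqref{eq:flat} to each term. As $p\le q\le2$, we obtain
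\[
\|x*_\varepsilon y\|_q\le(16L^3)^{1-1/q}\|x\|_q\|y\|_q\le4L^{3(1-1/q)}\|x\|_p\|y\|_q.
\]
Lemma~\ref{lem:test} with $s=q$ completes the proof.
\end{proof}

\section{A Sharp Lower Bound via Random Partial Latin Squares}\label{sec:latin}

To remove the logarithm, we make the support random as well. Let $G\subseteq\Z_n^3$ contain each triple independently with probability $1/n$. Let $H$ consist of those triples in $G$ that do not agree in two coordinates with any other triple in $G$. Thus $H$ is a partial Latin square: any two coordinates of a triple in $H$ determine the third. With independent uniform signs $\varepsilon_\tau$, independent of $G$, put
\[
A:=\sum_{\tau=(i,j,k)\in H}\varepsilon_\tau\,e_i\otimes e_j\otimes e_k.
\]
We have $|H|\le n^2$ and $\E|H|=n^2(1-1/n)^{3(n-1)}\ge e^{-3}n^2$. Therefore
\begin{equation}\label{eq:size}
\E\|A\|_2=\E\sqrt{|H|}\ge\frac{\E|H|}n\ge e^{-3}n.
\end{equation}

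In the next lemma we subtract squares from a Rademacher sum. This device is familiar from self-normalized inequalities \cite{dlP} and offset Rademacher processes \cite{LRS}.

\begin{lemma}\label{lem:offset}
For every $\lambda>0$ and all real numbers $(s_\tau)_{\tau\in\Z_n^3}$,
\[
\E\exp\Bigl(\lambda\sum_{\tau\in H}(\varepsilon_\tau s_\tau-s_\tau^2)\Bigr)
\le\exp\Bigl(\frac{e^\lambda}n\sum_{\tau\in\Z_n^3}s_\tau^2\Bigr).
\]
\end{lemma}

\begin{proof}
From $\cosh t\le1+\frac12t^2e^{|t|}$ and $|s|-s^2\le\frac14$ we get
\[
\cosh(\lambda s)\,e^{-\lambda s^2}\le1+\tfrac12\lambda^2e^{\lambda/4}s^2\le1+e^\lambda s^2.
\]
Average over the signs first. Since $H\subseteq G$, the expectation in the lemma is at most
\[
\E\prod_{\tau\in G}(1+e^\lambda s_\tau^2)=\prod_{\tau\in\Z_n^3}\Bigl(1+\frac{e^\lambda s_\tau^2}n\Bigr),
\]
and it remains to use $1+t\le e^t$.
\end{proof}

The dyadic rounding in the following proof is customary in the Kahn--Szemer\'edi method \cite{FKS}; see the discussion in \cite{LP}. An estimate like \eqref{eq:energy} also appears in \cite[Section~3.1]{LL}.

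\begin{proposition}\label{prop:hilbert}
Let $K$ be the norm of $T_A$ on $\ell_2^n\times\ell_2^n\times\ell_2^n$. Then $\E K\le900$.
\end{proposition}

\begin{proof}
Let $W$ be the finite set of $x\in\{\pm2,\pm4,\pm8,\dots\}^n$ with $\|x\|_2^2\le8n$. Rounding moduli upwards shows that every vector of Euclidean norm at most $\sqrt n$ lies in a box with vertices in $W$. Hence
\begin{equation}\label{eq:round}
K\le n^{-3/2}\max_{w\in W^3}T_A(w).
\end{equation}

Fix $w=(x,y,z)\in W^3\subseteq\R^{3n}$. For $\tau=(i,j,k)\in\Z_n^3$, define its level $m(\tau)\ge1$ and a number $s_\tau$ by
\[
2^{m(\tau)}=\min\{|x_i|,|y_j|,|z_k|\},\qquad s_\tau:=\frac{x_iy_jz_k}{4^{m(\tau)}\sqrt n}.
\]
For $m\ge1$, let $w^{(m)}\in\Z^{3n}$ be obtained from $2^{-m}w$ by replacing all entries of modulus less than $1$ by zero. Set
\[
Z_m(w):=\sum_{\tau\in H,\ m(\tau)=m}(\varepsilon_\tau s_\tau-s_\tau^2)-2\|w^{(m)}\|_1.
\]
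The vector $w^{(m)}$ determines the triples of level $m$ and their numbers $s_\tau$. So $Z_m(w)$ depends on $w$ only through $w^{(m)}$, and it vanishes if $4^m>8n$.

The sum of $s_\tau^2$ over all triples of level $m$ is at most $(8n)^3/(16^mn)$. We apply Lemma~\ref{lem:offset} with $\lambda=m$ to these triples, and sum over the possible values $u$ of $w^{(m)}$. This gives
\[
\E\max_{w\in W^3}e^{mZ_m(w)}\le e^{512n(e/16)^m}\sum_{u\in\Z^{3n}}e^{-2m\|u\|_1}
=e^{512n(e/16)^m}\Bigl(1+\frac2{e^{2m}-1}\Bigr)^{3n}.
\]
Since $6/(e^{2m}-1)\le7e^{-2m}\le7(e/16)^m$, Jensen's inequality yields
\begin{equation}\label{eq:level}
\E\max_{w\in W^3}Z_m(w)\le\frac{519\,n}m\Bigl(\frac e{16}\Bigr)^m.
\end{equation}

It remains to add up the levels. By definition,
\begin{equation}\label{eq:sum}
\frac{T_A(w)}{\sqrt n}=\sum_{m\ge1}4^mZ_m(w)+\sum_{\tau\in H}4^{m(\tau)}s_\tau^2+2\sum_{m\ge1}4^m\|w^{(m)}\|_1.
\end{equation}
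The number $n\,4^{m(\tau)}s_\tau^2$ is the product of the two largest of $x_i^2,y_j^2,z_k^2$. As $H$ is a partial Latin square,
\begin{equation}\label{eq:energy}
\sum_{\tau\in H}4^{m(\tau)}s_\tau^2
\le\frac1n\sum_{(i,j,k)\in H}(x_i^2y_j^2+x_i^2z_k^2+y_j^2z_k^2)\le\frac{3(8n)^2}n=192\,n.
\end{equation}
The last term of \eqref{eq:sum} equals
\[
2\sum_{\nu=1}^{3n}|w_\nu|\sum_{m\ge1,\ 2^m\le|w_\nu|}2^m\le4\|w\|_2^2\le96\,n.
\]
Inserting these two bounds into \eqref{eq:sum} and using \eqref{eq:round} and \eqref{eq:level}, we conclude that
\[
\E K\le288+519\sum_{m\ge1}\frac{(e/4)^m}m=288+519\log\frac4{4-e}<900.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Extend $\Phi_A$ bilinearly to $\mathbb C^n$, and let $M_s$ be its norm as a map $\ell_s^n\times\ell_s^n\to\ell_s^n$ between complex spaces. Each pair $(i,j)$ belongs to at most one triple $(i,j,k)\in H$, so $M_1\le1$. Splitting both arguments into real and imaginary parts gives $M_2\le2K$. The bilinear Riesz--Thorin theorem \cite[Theorems~4.4.1 and~5.1.1]{BerL} states that $M_q\le M_1^{1-\theta}M_2^\theta$ with $\theta=2(1-1/q)$. Hence $M_q\le1+2K$. Since $p\le q$, Lemma~\ref{lem:test} with $s=q$ shows that every realization satisfies
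\[
(1+2K)\,N\ge\frac{\|A\|_2}n\;n^{\min\{1/q+1/r,\,1\}}.
\]
Take expectations. By \eqref{eq:size} and Proposition~\ref{prop:hilbert}, we get $1801\,N\ge e^{-3}n^{\min\{1/q+1/r,\,1\}}$, and $1801\,e^3<40000$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BerL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 26:495--519, 2006.

\bibitem{B} M.~T.~Boedihardjo. Injective norm of random tensors with independent entries. arXiv:2412.21193, 2024.

\bibitem{DW} G.~Dai and K.~Wang. Sharp injective norm bounds for inhomogeneous Gaussian tensors and sparse extensions. arXiv:2611.02813, 2026.

\bibitem{dlP} V.~H.~de la Pe\~na. A general class of exponential inequalities for martingales and ratios. \emph{Ann. Probab.}, 27:537--564, 1999.

\bibitem{FKS} J.~Friedman, J.~Kahn and E.~Szemer\'edi. On the second eigenvalue in random regular graphs. In \emph{Proc. 21st ACM Symposium on Theory of Computing}, 587--598, 1989.

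\bibitem{GMS} D.~Galicer, S.~Muro and P.~Sevilla-Peris. Asymptotic estimates on the von Neumann inequality for homogeneous polynomials. \emph{J. Reine Angew. Math.}, 743:213--227, 2018. arXiv:1504.05547.

\bibitem{GPSTW} O.~Giladi, J.~Prochno, C.~Sch\"utt, N.~Tomczak-Jaegermann and E.~Werner. On the geometry of projective tensor products. \emph{J. Funct. Anal.}, 273:471--495, 2017.

\bibitem{Lev} V.~F.~Lev. Discrete norms of a matrix and the converse to the expander mixing lemma. arXiv:1410.5968, 2014.

\bibitem{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{Proc. 28th Conference on Learning Theory}, 2015.

\bibitem{LL} Z.~Lin and H.~Lu. Optimal fiber comparisons for random tensors. arXiv:2610.39389, 2026.

\bibitem{LP} K.~Lucca and L.~Pesenti. Norm bounds for sparse random tensors and spectral gap of random hypergraphs. arXiv:2607.07308, 2026.

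\bibitem{P} J.~Prochno. Cyclic group tensors and the volume ratio of projective tensor products. arXiv:2610.29524, 2026.

\bibitem{Sz} S.~J.~Szarek. On Kashin's almost Euclidean orthogonal decomposition of $\ell_1^n$. \emph{Bull. Acad. Polon. Sci.}, 26:691--694, 1978.

\bibitem{STJ} S.~J.~Szarek and N.~Tomczak-Jaegermann. On nearly Euclidean decomposition for some classes of Banach spaces. \emph{Compositio Math.}, 40:367--385, 1980.

\bibitem{ZZ} Z.~Zhou and Y.~Zhu. Sharp spectral norm concentration and regularization of sparse random tensors. arXiv:2609.20520, 2026.

\end{thebibliography}

\end{document}
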